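\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Stress-driven surface diffusion]{Visco-energetic solutions for stress-driven surface diffusion in plane elasticity}
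\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voids in a loaded elastic solid move by surface diffusion, and are expected to develop cusps and cracks and to change their topology. For this problem, solutions were known only for short times or close to stable equilibria. In plane linearized elasticity we construct weak solutions on arbitrary time intervals, for large data and without curvature regularization. Changes of topology are governed by a visco-energetic stability condition, which puts a price on new connected components and contains a correction of Almgren--Taylor--Wang type. The void is single-valued and continuous in time, while its cracks are described by a Young measure. We also prove weak--strong uniqueness, and Griffith's criterion at smooth crack tips.
\end{abstract}

\maketitle

\section{Introduction}

A stressed solid can lower its energy by transporting material along its free surface. The theory of this process goes back to \textsc{Mullins} \cite{Mul}, \textsc{Asaro} and \textsc{Tiller} \cite{AT}, and \textsc{Grinfeld} \cite{Gri}. Let a planar body occupy $\Om\setminus\overline E$, where $E\Subset\Om$ is the \emph{void}, and let a displacement $g$ be imposed on $\partial\Om$. Two terms compete:
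\begin{align*}
&\text{\emph{elastic energy:}} &&\min\Big\{\int_{\Om\setminus\overline E}W(e(u))\dd x:\ u=g\text{ on }\partial\Om\Big\},\qquad W(e)=\tfrac12\C e:e,\\
&\text{\emph{surface energy:}} &&\mathcal H^1(\partial E).
\end{align*}
The $H^{-1}$-gradient flow of their sum is
\begin{equation}\label{law}
v=\partial_\tau\partial_\tau\big(\kappa-W(e(u))\big)\qquad\text{on }\partial E(t).
\end{equation}
Here $v$ is the outer normal velocity of the void, $\kappa$ is the curvature (positive for convex voids), $\partial_\tau$ is the arc-length derivative, and $u$ is the elastic equilibrium.

The static problem is well understood, cf., e.g., \cite{BC,FFLMi,CJP}. For the evolution, \textsc{Fonseca}, \textsc{Fusco}, \textsc{Leoni} and \textsc{Morini} \cite{FFLM} obtained short-time solutions for films after adding a curvature term to the energy. \textsc{Fusco}, \textsc{Julin} and \textsc{Morini} \cite{FJM2,FJM3} treated \eqref{law} itself. They proved short-time existence of smooth solutions, and global existence near strictly stable equilibria. Smoothness is not expected to persist in general: computations show cusps that turn into cracks \cite{YS,SM}, and embedded curves can pinch even without load \cite{GI}. In the unloaded case, the minimizing movements of \cite{CT} are shown in \cite{CFJK} to reproduce smooth flows, and a uniqueness and stability principle is proved in \cite{KL}. To our knowledge, in the presence of elasticity no global existence result for general data is available, in any weak sense.

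There are three obstacles.
\begin{itemize}
\item[-] The density $W(e(u))$ has no trace on a rough boundary. Its usual substitute, the Eshelby tensor, contains the full gradient of $u$, which cannot be controlled without Korn's inequality.
\item[-] The elastic energy is not continuous along sequences of voids with an unbounded number of components.
\item[-] A crack has no area, so the $H^{-1}$ metric does not see it. Global incremental minimization could therefore break a smooth sample at the first time step.
\end{itemize}

\subsection*{Visco-energetic evolution of voids}
The last two obstacles have counterparts in brittle fracture. There, \textsc{Dal Maso}, \textsc{Rossi}, \textsc{Savar\'e} and \textsc{Toader} \cite{DRST}, building on \cite{MS}, replace the a priori bound on the number of components of the crack by a \emph{price} for each new one. They also localize global minimization by the integral of the distance from the previous crack, a term modelled on \cite{ATW}. We carry this idea over to \eqref{law}.

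We describe the free surface by a system $\gamma$ of $m$ closed curves with trace $\Gamma$. A crack is an arc which is run twice. The total energy $\cF$ is the length plus the elastic energy. A system $\gamma$ may jump to a system $\gamma'$ of $m'$ curves that bounds \emph{the same void}, at the cost
\[
\sD(\gamma,\gamma')=\lambda\max\{1,m'-m\}+\mu\int_{\gamma'}\dist(x,\Gamma)\dd s .
\]
Here $\lambda>0$ is arbitrarily small and $\mu\in(0,+\infty]$. Such jumps include pinch-off, healing and, if $\mu<+\infty$, crack nucleation. Coalescence is free. With $q$ in the role of $\partial_\tau(\kappa-W)$, a solution satisfies:
\begin{itemize}
\item[(M)] \emph{mass balance}: $\frac{\mathrm d}{\mathrm dt}\int_{E(t)}\zeta\dd x=-\int_\gamma q\,\partial_\tau\zeta\dd s$;
\item[(F)] \emph{force balance}: the derivative of $\cF$ along the vector field with stream function $\phi$ equals $-\int_\gamma q\phi\dd s$;
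\item[(S)] \emph{stability}: $\cF(\gamma)<\cF(\gamma')+\sD(\gamma,\gamma')$, except at finitely many times;
\item[(E)] the \emph{energy-dissipation inequality}, with dissipation rate $\int_\gamma q^2\dd s$.
\end{itemize}
The price $\lambda$ bounds both the number of components and the number of topological events. Between two events the components stay apart. This lets us remove the first obstacle as well: written in terms of the Airy function, the first variation of the elastic energy is then continuous for the Hausdorff distance.

Our main result, \textbf{Theorem \ref{thm:ex}}, gives a solution on any interval $[0,T]$, starting from any finite family of disjoint voids and cracks bounded by closed Lipschitz curves. \textbf{Theorem \ref{thm:ws}} shows that, for $\mu=+\infty$ and any $\lambda$, every solution agrees with the classical one as long as the latter exists. The same holds on compact time intervals for $\mu$ large and finite.

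The solutions are weak in two respects. The length measure of $\gamma$ is replaced by a varifold, whose excess mass is less than $\lambda$. Moreover, since the dissipation does not control the speed of cracks, the flux in (M) is averaged over a family of states with the same void. Each of these states carries its exact elastic equilibrium, with no defect measure.

Several tools come from elsewhere. The use of Airy functions on rough cracks follows \cite{Cha,BCL}. Regularization by smooth ambient velocities is standard in shape analysis \cite{DGM}, and completed graphs in rate-independent evolution \cite{EM}. The surface part of our relative energy is that of \cite{JS,FHLS}, and solenoidal extensions of the velocity were used for surface diffusion in \cite{KL}. The elastic part enters with the \emph{wrong sign}. Its control (Proposition \ref{prop:coer}) is akin to the local minimality results of \cite{CGP,CJP}.

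\subsection*{Plan of the paper}
Section \ref{s:2} collects preliminaries on curves and Airy functions. The energy and the jump cost are studied in Section \ref{s:3}. Section \ref{s:4} contains the definition of solution and the main results, which are proved in Sections \ref{s:5} and \ref{s:6}. Section \ref{s:7} deals with crack tips.

\section{Notation and preliminaries}\label{s:2}

The set $\Om\subset\R^2$ is open, bounded, simply connected and smooth, and $g\in C^\infty(\overline\Om;\R^2)$. The tensor $\C$ is constant, symmetric and positive definite on symmetric matrices. Compact sets converge in the Hausdorff sense. We denote by $J$ the rotation by $\pi/2$. For $\tau\in\mathbb S^1$ and a function $\phi$ we put
\[
\nu:=-J\tau,\qquad\partial_\tau\phi:=\tau\cdot\nabla\phi,\qquad X_\phi:=-J\nabla\phi ,
\]
so that $\dive X_\phi=0$ and $X_\phi\cdot\nu=\partial_\tau\phi$. Stream functions are taken in $\HH:=H^5_0(\Om)$ and extended by zero. This space embeds in $C^{3,1/2}$, and compactly in $C^3$.

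\subsection*{Systems of curves}
A \emph{system} is an $m$-tuple $\gamma$ of Lipschitz curves $\gamma_j\colon\R/\mathbb Z\to\overline\Om$ whose winding numbers add up, a.e., to the characteristic function of a set $E$, the \emph{void}. Constant curves, contacts and repeated arcs are allowed. Let $\Gamma_j$ be the image of $\gamma_j$ and let $\Gamma:=\bigcup_j\Gamma_j$ be the \emph{trace}. The function $\chi_E$ is locally constant off $\Gamma$ and vanishes outside $\overline\Om$. The measure $V=V_\gamma$ on $\overline\Om\times\mathbb S^1$ is defined by
\[
\int f\dd V:=\sum_j\int_0^1f\big(\gamma_j,\dot\gamma_j/|\dot\gamma_j|\big)|\dot\gamma_j|\dd r .
\]
Its mass $|V|$ is the total length, and Green's formula reads
\begin{equation}\label{green}
\int_E\dive X\dd x=\int X\cdot\nu\dd V\qquad\text{for all }X\in C^1(\overline\Om;\R^2).
\end{equation}
Let $\sC_m$ be the space of $m$-tuples of pairwise disjoint continua in $\overline\Om$, none of which is a point. We identify such a tuple with its union. A system is \emph{regular} if $(\Gamma_1,\dots,\Gamma_m)\in\sC_m$.

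\begin{lemma}\label{l:curves}
{\rm(a)} Let $\gamma^n$ be systems of $m$ curves with bounded length. Up to reparametrization and a subsequence, they converge uniformly to a system $\gamma$. The voids converge in $L^1$, and $\int f\dd V_\gamma\le\liminf_n\int f\dd V_{\gamma^n}$ for every continuous $f=f(x)\ge0$.

{\rm(b)} If a system with $|E|>0$ is not regular, there is a regular system with fewer curves, the same $E$ and $V$, and the same trace up to finitely many points.
\end{lemma}

\begin{proof}
For (a), parametrize with constant speed and apply the Arzel\`a--Ascoli theorem. The winding numbers converge off $\Gamma$, which is negligible, and weighted length is lower semicontinuous. For (b), concatenate curves that meet and delete the constant ones.
\end{proof}

\subsection*{Airy functions and elastic energy}
We need two results from potential theory, due to \textsc{Hedberg} \cite[Thm.~9.1.3]{AH} and \textsc{\v Sver\'ak} \cite{Sve}. The abbreviation q.e.\ refers to the $H^1$-capacity, which is positive on every continuum other than a point.

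\begin{theorem}\label{thm:pot}
{\rm(a)} Let $K\subset\R^2$ be compact and $z\in H^2(\R^2)$. If $z=0$ on $K$ and $\nabla z=0$ q.e.\ on $K$, then $z$ is an $H^2$-limit of functions in $C_c^\infty(\R^2\setminus K)$.

{\rm(b)} Let $K_n\to K$ be continua, and let $f_n\rightharpoonup f$ in $H^1(\R^2)$ with supports in a fixed ball. If $f_n=0$ q.e.\ on $K_n$, then $f=0$ q.e.\ on $K$.
\end{theorem}

On $\Om$, or on $\R^2$, the symmetric divergence-free fields are those of the form $\sigma(w):=\operatorname{cof}D^2w$. We write $|\sigma|_*^2:=\C^{-1}\sigma:\sigma$. For a compact set $\Gamma\subset\overline\Om$, let $H_\Gamma$ be the closure in $H^2(\Om)$ of
\[
D_\Gamma:=\{w\in C^\infty(\R^2):\ D^2w=0\text{ near }\Gamma\}.
\]
We define the elastic energy through the principle of complementary energy (cf.\ \cite{Cha}):
\begin{equation}\label{elastic}
\cE(\Gamma):=\max_{w\in H_\Gamma}\Big\{\ell(w)-\frac12\int_\Om|\sigma(w)|_*^2\dd x\Big\},\qquad\ell(w):=\int_\Om\sigma(w):e(g)\dd x .
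\end{equation}
The maximizer $w_\Gamma$ is unique up to affine functions. If $\Gamma=\partial E$ is smooth, $\cE(\Gamma)$ is the elastic energy of the Introduction.

\begin{lemma}\label{l:el}
{\rm(a)} The functional $\cE$ is nonnegative, bounded, nonincreasing with respect to inclusion, and lower semicontinuous. Adding finitely many points to $\Gamma$ does not change it.

{\rm(b)} Let $\Gamma$ be the trace of a system with void $E$. For each $w\in H_\Gamma$ there is $w^\flat\in H_\Gamma$ with $\sigma(w^\flat)=\chi_{\Om\setminus E}\,\sigma(w)$ and $\ell(w^\flat)=\ell(w)$.
\end{lemma}

\begin{proof}
(a) The bounds and the monotonicity are clear. If $\Gamma^n\to\Gamma$, each $w\in D_\Gamma$ belongs to $D_{\Gamma^n}$ for large $n$, whence lower semicontinuity. If $x_0\notin\Gamma$, cut off the difference between $w$ and its first-order Taylor polynomial in $B_r(x_0)$. This makes $w$ affine near $x_0$, with an $H^2$-error $O(r)$.

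(b) For $w\in D_\Gamma$, both $\chi_E\sigma(w)$ and $(1-\chi_E)\sigma(w)$ are smooth, divergence-free on $\R^2$, and zero near $\Gamma$. The first field vanishes outside $\Om$, so it is orthogonal to $e(g)$. The second defines $w^\flat$. The general case follows by density.
\end{proof}

Fix a bounded extension operator $\mathsf T\colon H^2(\Om)\to H^2(\R^2)$ that preserves $C^1$ regularity and produces supports in a fixed ball. For $\Gamma\in\sC_m$, choose $\theta_j\in C_c^\infty(\R^2)$ with disjoint supports and $\theta_j=1$ near $\Gamma_j$. The same $\theta_j$ serve for all nearby elements of $\sC_m$.

\begin{lemma}\label{l:airy}
Let $\Gamma\in\sC_m$.

{\rm(a)} A function $w\in H^2(\Om)$ lies in $H_\Gamma$ if and only if there are affine functions $a_j$, necessarily unique, such that
\begin{equation}\label{aff}
\mathsf Tw=a_j\ \text{ on }\Gamma_j,\qquad\nabla\mathsf Tw=\nabla a_j\ \text{ q.e.\ on }\Gamma_j .
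\end{equation}

{\rm(b)} If $\Gamma^n\to\Gamma$ in $\sC_m$, $w_n\in H_{\Gamma^n}$ and $w_n\rightharpoonup w$ in $H^2(\Om)$, then $w\in H_\Gamma$ and $a_j^n\to a_j$.

{\rm(c)} If $w\in H_\Gamma$ is \emph{normalized}, i.e.\ $a_1=0$, then $\|w\|_{H^2}+\sum_j|a_j|\le C\|D^2w\|_{L^2}$. The constant is uniform on compact subsets of $\sC_m$.
\end{lemma}

\begin{proof}
An affine function that satisfies the homogeneous version of \eqref{aff} is zero, because $\Gamma_j$ has positive capacity. This gives uniqueness.

Let $\Gamma^n\to\Gamma$, and let $w_n\rightharpoonup w$ satisfy \eqref{aff} on $\Gamma^n$. Suppose that $a_j^n\to a_j$. Then $w$ satisfies \eqref{aff}, by the uniform convergence of $\mathsf Tw_n$ and by Theorem \ref{thm:pot}(b) applied to $\nabla(\mathsf Tw_n-\theta_ja_j^n)$. If $a_j^n$ were unbounded, the same argument applied to $w_n/|a_j^n|$ would contradict uniqueness. Hence $a^n_j$ does converge.

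Taking $\Gamma^n=\Gamma$, we see that \eqref{aff} extends from $D_\Gamma$ to $H_\Gamma$. The converse follows from Theorem \ref{thm:pot}(a) applied to $\mathsf Tw-\sum_j\theta_ja_j$. This proves (a) and (b).

By (b) and compactness, $|a_j|\le C\|w\|_{H^2}$. Write $w=a+\tilde w$ with $a$ affine and $\|\tilde w\|_{H^2}\le C\|D^2w\|_{L^2}$. If $a_1(w)=0$, then $a=-a_1(\tilde w)$, and (c) follows.
\end{proof}

From now on $w_\Gamma$ is normalized.

\section{Setup for visco-energetic solutions for surface diffusion}\label{s:3}

\subsection*{The state space}
Let $\sX_m$ be the closure of the set of tuples $(\Gamma_1,\dots,\Gamma_m,V_\gamma)$ given by systems of $m$ curves, with respect to Hausdorff convergence of the sets and weak convergence of the measures. Its elements $S=(\Gamma_1,\dots,\Gamma_m,V)$ are called \emph{states}, and we regard systems as states. The space $\sX_m$ is metrizable, and the sets $\{|V|\le M\}$ are compact.

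By Lemma \ref{l:curves}(a), every state has an \emph{underlying system} $\gamma$, with images $\Gamma_j$ and $|V_\gamma|\le|V|$, whose void $E$ satisfies \eqref{green} with the measure $V$. Thus $E$ is determined by $S$, and depends continuously on it in $L^1$. The measure $V$ is supported in $\Gamma\times\mathbb S^1$. We call $S$ \emph{regular} if $(\Gamma_j)_j\in\sC_m$, which is an open condition.

A \emph{deformation} is an area-preserving $C^2$-diffeomorphism $\Phi$ of $\R^2$ that equals the identity outside $\Om$. It acts on systems by composition, and on states by continuity. The mass of $\Phi S$ is $\int|D\Phi\,\tau|\dd V$.

\subsection*{The energy functional}
We set
\[
\cF(S):=|V|+\cE(\Gamma).
\]

\begin{proposition}\label{p:energy}
The functional $\cF$ is lower semicontinuous on $\sX_m$ and continuous at regular states. For every regular $S$ there is a bounded linear functional $\cF'(S)$ on $C^2(\overline\Om;\R^2)$ such that
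\begin{equation}\label{taylor}
\cF(\Phi S)=\cF(S)+\cF'(S)[\Phi-\mathrm{id}]+O\big(\|\Phi-\mathrm{id}\|_{C^2}^2\big)
\end{equation}
for all deformations $\Phi$ close to the identity. The functional $\phi\mapsto\cF'(S)[X_\phi]$ depends continuously on $S$ in the norm of $\HH^*$.
\end{proposition}

\begin{proof}
Lower semicontinuity follows from Lemma \ref{l:el}(a). Let $\Gamma^n\to\Gamma$ in $\sC_m$. By Lemma \ref{l:airy}, a subsequence of $w_{\Gamma^n}$ converges weakly to a normalized $w\in H_\Gamma$. Hence
\[
\cE(\Gamma)\le\liminf_n\cE(\Gamma^n)\le\limsup_n\cE(\Gamma^n)\le\ell(w)-\tfrac12\int_\Om|\sigma(w)|_*^2\dd x\le\cE(\Gamma).
\]
So $\cE$ is continuous on $\sC_m$, $w=w_\Gamma$, and $w_{\Gamma^n}\to w_\Gamma$ strongly in $H^2(\Om)$.

Let $X:=\Phi-\mathrm{id}$ be small in $C^2$. For a normalized $w\in H_\Gamma$ put
\[
b:=\sum_j\theta_ja_j,\qquad w_0:=w-b,\qquad w^\Phi:=b+w_0\circ\Phi^{-1}.
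\]
By Theorem \ref{thm:pot}(a), $w_0$ is a limit of smooth functions vanishing near $\Gamma$. Therefore $w\mapsto w^\Phi$ is a bijection between the normalized elements of $H_\Gamma$ and those of $H_{\Phi(\Gamma)}$. Since $w^\Phi-w\in H^2_0(\Om)$, we have $\ell(w^\Phi)=\ell(w)$. The chain rule and Lemma \ref{l:airy}(c) give, in $L^2(\Om)$,
\begin{equation}\label{pull}
(D^2w^\Phi)\circ\Phi=D^2w-L_Xw+O\big(\|X\|_{C^2}^2\|D^2w\|_{L^2}\big),
\end{equation}
where
\[
L_Xw:=DX^TD^2w_0+D^2w_0\,DX+\sum_k\partial_kw_0\,D^2X_k-(X\cdot\nabla)D^2b .
\]
Moreover $\|L_Xw\|_{L^2}\le C\|X\|_{C^2}\|D^2w\|_{L^2}$. The constants are locally uniform on $\sC_m$.

Change variables in \eqref{elastic}, using $\det D\Phi=1$. Then $\cE(\Phi(\Gamma))$ is the value of a maximum problem on the normalized elements of $H_\Gamma$, whose coercive quadratic form is perturbed according to \eqref{pull}. The maximizer moves by $O(\|X\|_{C^2})$, and so \eqref{taylor} holds with
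\begin{equation}\label{firstvar}
\cF'(S)[X]:=\int\tau\cdot DX\,\tau\dd V+\int_\Om\C^{-1}\sigma(w_\Gamma):\operatorname{cof}(L_Xw_\Gamma)\dd x .
\end{equation}
For $X=X_\phi$ this is the derivative of $\cF$ along the flow of $X_\phi$, so it does not depend on the choice of the $\theta_j$. With the $\theta_j$ fixed, \eqref{firstvar} is locally bounded and is continuous in $S$ for each $X$, by the strong convergence of $w_\Gamma$ and Lemma \ref{l:airy}(b). Continuity in $\HH^*$ follows from the compact embedding of $\HH$ in $C^3$.
\end{proof}

For a smooth void, Hadamard's formula gives
\[
\cF'(S)[X_\phi]=\int_{\partial E}(\kappa-W)\,\partial_\tau\phi\dd s=-\int_{\partial E}\phi\,\partial_\tau(\kappa-W)\dd s .
\]

\subsection*{The jump cost and the viscous correction}
Fix $\lambda>0$ and $\mu\in(0,+\infty]$, with the convention $\infty\cdot0=0$. For $S\in\sX_m$ and a system $\gamma'$ of $m'$ curves we define
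\[
\sD(S,\gamma'):=\lambda\max\{1,m'-m\}+\mu\int\dist(x,\Gamma)\dd V_{\gamma'} .
\]

\begin{definition}
A regular state $S$ is \emph{stable} if $\cF(S)<\cF(\gamma')+\sD(S,\gamma')$ for every system $\gamma'$ with the same void as $S$.
\end{definition}

\begin{lemma}\label{l:closed}
The set $\mathscr Z_m$ of states that are either not regular, or regular and not stable, is closed in $\sX_m$.
\end{lemma}

\begin{proof}
Let $S_n\to S$ be regular states, and let $\gamma'_n$ have the void of $S_n$ and satisfy
\[
\cF(\gamma_n')+\sD(S_n,\gamma_n')\le\cF(S_n).
\]
The right-hand side converges to $\cF(S)$. It bounds the length of $\gamma_n'$ and, because $\lambda>0$, the number of its curves. By Lemma \ref{l:curves}(a), a subsequence with a fixed number of curves converges to a system $\gamma'$ with the void of $S$. Since $\dist(\cdot,\Gamma^n)\to\dist(\cdot,\Gamma)$ uniformly, Lemmas \ref{l:curves}(a) and \ref{l:el}(a) yield $\cF(\gamma')+\sD(S,\gamma')\le\cF(S)$.
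\end{proof}

\section{Visco-energetic solutions: definition and main results}\label{s:4}

\subsection{Definition of solution}
A solution consists of finitely many stages, on each of which the number of curves is fixed.

\begin{definition}\label{d:stage}
Let $a\le b$ and let $\gamma$ be a regular system of $m$ curves. A \emph{stage} on $[a,b]$ issuing from $\gamma$ consists of:
\begin{itemize}
\item[-] a compact set $\sA\subset[a,b]\times\sX_m$, with sections $\sA_t$;
\item[-] a Borel family of probability measures $\pi_t$ with $\pi_t(\sA_t)=1$ for a.a.\ $t$;
\item[-] a function $q(t,S,x,\tau)$, square integrable with respect to $\mathrm dV\,\mathrm d\pi_t(S)\,\mathrm dt$.
\end{itemize}
Writing $\langle f\rangle_t:=\iint f\dd V\dd\pi_t(S)$, we require the following.
\begin{itemize}
\item[(C)] Each $\sA_t$ is nonempty and connected, its elements have a common void $E(t)$, and $\gamma\in\sA_a$.
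\item[(M)] For all $\zeta\in C^\infty([a,b]\times\overline\Om)$ and $a\le s\le t\le b$,
\[
\int_{E(t)}\zeta(t)\dd x-\int_{E(s)}\zeta(s)\dd x=\int_s^t\Big(\int_{E(r)}\partial_t\zeta\dd x-\langle q\,\partial_\tau\zeta\rangle_r\Big)\dd r .
\]
\item[(F)] For a.a.\ $t$ and $\pi_t$-a.a.\ $S$,
\[
\cF'(S)[X_\phi]+\int q\,\phi\dd V=0\qquad\text{for all }\phi\in\HH .
\]
\item[(S)] For $t<b$, all states in $\sA_t$ are regular and stable.
\item[(E)] We have $\cF\le\cF(\gamma)$ on $\sA_a$, and
\[
\cF(S')+\int_s^t\langle q^2\rangle_r\dd r\le\cF(S)\qquad\text{for all }s<t,\ S\in\sA_s,\ S'\in\sA_t .
\]
\end{itemize}
\end{definition}

The set $\sA$ is a completed graph. Its sections record the fast motion of cracks, and their connectedness prevents the solution from crossing an energy barrier within a stage.

\begin{definition}\label{d:sol}
A \emph{visco-energetic solution} on $[0,T]$ starting from $\gamma^0$ is given by times $0=t_0\le\dots\le t_{N+1}=T$ and by stages on $[t_i,t_{i+1}]$, issuing from regular systems $\gamma^i$ of $m_i$ curves, with the following property. For $i=1,\dots,N$, the last section of the preceding stage contains a state $S^i$ with the same void as $\gamma^i$, and one of these \emph{transitions} occurs:
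\begin{itemize}
\item[(T1)] \emph{coalescence or extinction}: $S^i$ is not regular, $m_i<m_{i-1}$, the traces of $S^i$ and $\gamma^i$ differ by finitely many points, and $\cF(\gamma^i)\le\cF(S^i)$;
\item[(T2)] \emph{jump}: $S^i$ is regular and $\cF(\gamma^i)+\sD(S^i,\gamma^i)\le\cF(S^i)$.
\end{itemize}
\end{definition}

By (C), (M) and the compactness of $\sA$, the void is continuous in $L^1$ on $[0,T]$ and has constant area. Condition (M) holds across transitions.

\subsection{Existence and properties of solutions}

\begin{theorem}[Existence]\label{thm:ex}
Let $T>0$, $\lambda>0$, $\mu\in(0,+\infty]$, and let $\gamma^0$ be a regular system whose void has positive area. Then there is a visco-energetic solution on $[0,T]$ starting from $\gamma^0$. Every such solution satisfies
\begin{equation}\label{count}
m_i\le m_0+\frac{\cF(\gamma^0)}\lambda,\qquad N\le m_0+\frac{2\cF(\gamma^0)}\lambda .
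\end{equation}
\end{theorem}

A \emph{classical solution} is a family of smooth open sets $E^*(t)\Subset\Om$, depending smoothly on $t\in[0,T^*]$, that satisfies \eqref{law}. We denote by $S^*(t)$ the state given by the positively oriented components $\Gamma_j^*(t)$ of $\Gamma^*(t):=\partial E^*(t)$.

\begin{theorem}[Weak--strong uniqueness]\label{thm:ws}
Let $E^*$ be a classical solution on $[0,T^*]$, with $T^*\le T$, and let $\lambda>0$. There is $\mu^*<+\infty$ with the following property. For $\mu\in[\mu^*,+\infty]$, a visco-energetic solution starting from $S^*(0)$ has no transition in $[0,T^*]$. On this interval $\sA_t=\{S^*(t)\}$, and $q=\partial_\tau(\kappa-W)$ a.e.
\end{theorem}

\begin{remark}\upshape
Testing stability with an underlying system $\gamma$ gives $|V|<|V_\gamma|+\lambda$. We do not prove that $V=V_\gamma$, or that $\pi_t$ is a Dirac mass, beyond the classical lifespan. Nor do we pass to the limit $\lambda\to0$. Since the test fields in (F) are ambient, only the resultant force is balanced where two faces of a curve touch.
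\end{remark}

\section{Proof of the existence theorem}\label{s:5}

\subsection{The regularized flow}
Fix $\eps>0$. For a regular state $S$, let $\phi_S$ be the minimizer of
\begin{equation}\label{scheme}
\cF'(S)[X_\phi]+\frac12\int\phi^2\dd V+\frac\eps2\|\phi\|_\HH^2\qquad\text{over }\phi\in\HH .
\end{equation}
It is characterized by
\begin{equation}\label{EL}
\cF'(S)[X_\phi]+\int\phi_S\,\phi\dd V+\eps(\phi_S,\phi)_\HH=0\qquad\text{for all }\phi\in\HH .
\end{equation}
By Proposition \ref{p:energy} and the compact embedding of $\HH$ in $C^0$, the map $S\mapsto\phi_S\in\HH$ is continuous.

\begin{lemma}\label{l:reg}
Let $\gamma$ be a regular system and $a<T$. There are deformations $\Phi_t$, $t\in[a,T]$, with $\Phi_a=\mathrm{id}$, such that $S(t):=\Phi_t\gamma$ and $\phi(t):=\phi_{S(t)}$ satisfy $\partial_t\Phi_t=X_{\phi(t)}\circ\Phi_t$. Moreover,
\begin{align}
\frac{\mathrm d}{\mathrm dt}\cF(S(t))&=-\int\phi^2\dd V-\eps\|\phi\|^2_\HH,\label{regE}\\
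\frac{\mathrm d}{\mathrm dt}\int_{E(t)}\zeta\dd x&=\int_{E(t)}\partial_t\zeta\dd x-\int\phi\,\partial_\tau\zeta\dd V\qquad\text{for all smooth }\zeta.\label{regM}
\end{align}
\end{lemma}

\begin{proof}
We use a time incremental scheme with step $h$. At each node we solve \eqref{scheme} for the current state, and we follow the flow of the resulting field for time $h$.

The images of $\gamma$ under deformations with a given bi-Lipschitz constant lie in a compact set of regular states, on which $\phi_S$ is bounded. Hence, on a time interval independent of $h$, the discrete flows are bounded in $C^{2,1/2}$ and Lipschitz in time with values in $C^2$. A subsequence converges in $C^2$, uniformly in time. By the continuity of $S\mapsto\phi_S$, the limit is a local solution, of class $C^1$ in time with values in $C^2$.

Now \eqref{regE} follows from \eqref{taylor} and \eqref{EL}. Identity \eqref{regM} follows from \eqref{green}, since $X_\phi\cdot\nabla\zeta=-\dive(\phi X_\zeta)$. By \eqref{regE},
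\[
\int\|\phi\|_\HH\dd t\le(T\cF(\gamma)/\eps)^{1/2}.
\]
So the maps $\Phi_t$ remain uniformly bi-Lipschitz, and the solution can be continued up to $T$.
\end{proof}

\subsection{Construction of a stage}

\begin{proposition}\label{p:stage}
Let $\gamma$ be a regular system of $m$ curves and $a<T$. There are $b\in[a,T]$ and a stage on $[a,b]$ issuing from $\gamma$ such that either $b=T$ or $\sA_b\cap\mathscr Z_m\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $S_k$ and $\phi_k$ be given by Lemma \ref{l:reg} with $\eps_k\to0$. The curves $S_k$ are continuous and take values in the compact set $\sX:=\sX_m\cap\{|V|\le\cF(\gamma)\}$.

\smallskip\noindent\textbf{Step 1: compactness.}
Along a subsequence, the graphs of the $S_k$ converge to a compact set $\sA\subset[a,T]\times\sX$. We may also assume that the measures $\mathrm dt\otimes\delta_{S_k(t)}$ converge weakly to $\mathrm dt\otimes\pi_t$, which is supported in $\sA$.

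It follows that the measures $M_k:=\mathrm dV\,\mathrm d\delta_{S_k(t)}(S)\,\mathrm dt$ on $[a,T]\times\sX\times\overline\Om\times\mathbb S^1$ converge weakly to $M:=\mathrm dV\,\mathrm d\pi_t(S)\,\mathrm dt$. By \eqref{regE}, $\phi_k$ is bounded in $L^2(M_k)$. By \cite[Thm.~2.34 and Ex.~2.36]{AFP}, after a further extraction $\phi_kM_k\rightharpoonup qM$ with $q\in L^2(M)$, and
\begin{equation}\label{lsc}
\int_s^t\langle q^2\rangle_r\dd r\le\liminf_k\int_s^t\!\!\int\phi_k^2\dd V_k\dd r\qquad\text{for all }s<t .
\end{equation}
Let $b$ be the first time at which $\sA_t$ meets $\mathscr Z_m$, or $b:=T$ if this never happens. The first time exists by Lemma \ref{l:closed}. We restrict all objects to $[a,b]$. Condition (S) then holds by construction.

\smallskip\noindent\textbf{Step 2: conditions (C) and (M).}
For fixed $\zeta=\zeta(x)$, the functions $t\mapsto\int_{E_k(t)}\zeta$ are uniformly $\frac12$-H\"older, by \eqref{regE} and \eqref{regM}. Hence all states in $\sA_t$ have the same void $E(t)$, and $E_k(t)\to E(t)$ in $L^1$. We can now pass to the limit in \eqref{regM} and obtain (M).

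Fix $t$. Along a further subsequence, for every $j\in\mathbb N$ the continua $\{S_k(s):|s-t|\le1/j\}$ converge to a continuum $C_j$. These sets decrease, and
\[
\sA_t\subset C_j\subset\bigcup_{|s-t|\le1/j}\sA_s ,
\]
where the sections are those of the unrestricted limit. Thus $\sA_t=\bigcap_jC_j$ is a continuum. Clearly $\gamma\in\sA_a$.

\smallskip\noindent\textbf{Step 3: conditions (E) and (F).}
Let $S\in\sA_s$ and $S'\in\sA_t$ with $s<t\le b$. They are limits of $S_k(s_k)$ and $S_k(t_k)$ for suitable $s_k\to s$ and $t_k\to t$. Since $S$ is regular, $\cF(S_k(s_k))\to\cF(S)$. The inequality in (E) follows from \eqref{regE}, the lower semicontinuity of $\cF$, and \eqref{lsc} on slightly smaller intervals. Lower semicontinuity also gives $\cF\le\cF(\gamma)$ on $\sA_a$.

Let $b'<b$. For large $k$, all $S_k(t)$ with $t\le b'$ lie in a fixed compact set of regular states, on which $\cF'$ is continuous. Multiply \eqref{EL} by a continuous function $f(t,S)$ that vanishes for $t\ge b'$, and integrate in time. Since $\eps_k\int\|\phi_k\|_\HH\dd t\le(\eps_kT\cF(\gamma))^{1/2}\to0$, we get
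\[
\iint f(t,S)\Big(\cF'(S)[X_\phi]+\int q\phi\dd V\Big)\dd\pi_t(S)\dd t=0 .
\]
As $f$ and $b'$ are arbitrary and $\HH$ is separable, (F) follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Apply Proposition \ref{p:stage} to $\gamma^0$. If $b<T$, pick $S^1\in\sA_b\cap\mathscr Z_{m_0}$.

If $S^1$ is not regular, apply Lemma \ref{l:curves}(b) to an underlying system. By Lemma \ref{l:el}(a), this gives $\gamma^1$ as in (T1). If $S^1$ is regular, take a competitor that violates stability and, if necessary, make it regular by Lemma \ref{l:curves}(b). This increases neither $\cF$ nor $\sD$, and gives $\gamma^1$ as in (T2). We restart from $\gamma^1$ at time $b$ and iterate.

For any sequence of stages and transitions, (E) gives $\cF(S^i)\le\cF(\gamma^{i-1})$. In case (T1), $m_i\le m_{i-1}-1$ and the energy does not increase. In case (T2), the energy drops by at least $\lambda\max\{1,m_i-m_{i-1}\}$. In both cases $\cF(\gamma^i)+\lambda m_i$ does not increase, while $\cF(\gamma^i)+\frac\lambda2m_i$ drops by at least $\frac\lambda2$. This proves \eqref{count}. In particular, the construction reaches $T$ after finitely many steps.
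\end{proof}

\section{Behavior near classical solutions}\label{s:6}

Fix a classical solution $E^*$ with $m$ boundary components. All constants below are uniform in $t\in[0,T^*]$, and we often omit $t$. Let $d$ be the signed distance from $\Gamma^*$, negative in $E^*$. Choose $r_0$ so that the $2r_0$-neighborhoods of the curves $\Gamma^*_j$ are disjoint tubular neighborhoods, compactly contained in $\Om$.

Let $u^*$ be the equilibrium displacement, taken to be zero on the components of the solid that do not reach $\partial\Om$. We extend it smoothly to $[0,T^*]\times\overline\Om$ and put $W^*:=W(e(u^*))$.

The field $\chi_{\Om\setminus E^*}\C e(u^*)$ is divergence-free in $\Om$. Its Airy function is $C^1$, is smooth on the closure of the solid, and agrees to first order with an affine function $a_j^*$ along $\Gamma_j^*$. Extend its restriction to the solid to a function $\bar w\in C^\infty([0,T^*]\times\overline\Om)$, and write
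\[
\bar w=b^*+z^*,\qquad b^*:=\sum_j\theta_j^*a_j^* .
\]
Here the smooth cut-off $\theta_j^*$ equals $1$ in the $r_0$-tube around $\Gamma_j^*$ and is supported in the $2r_0$-tube. Then $z^*$ and $\nabla z^*$ vanish on $\Gamma^*$. The smooth field
\[
F:=\sigma(\bar w)-\C e(u^*)
\]
vanishes outside $E^*$, so that $|F|\le C|d|\chi_{E^*}$.

\subsection*{The relative energy}
For a small $\eta\in(0,r_0/4)$, let $\sU_t$ be the set of states $S\in\sX_m$ such that
\[
\Gamma_j\subset\{\dist(\cdot,\Gamma_j^*(t))<\eta\}\ \text{ for all }j,\qquad E\triangle E^*(t)\subset\{|d|<\eta\}\ \text{ a.e.}
\]
The set $\{(t,S):S\in\sU_t\}$ is open. The winding number of the $j$-th underlying curve changes by one across its tube, so this curve is homotopic to $\Gamma^*_j$ in the tube. In particular, the traces of these states lie in a compact subset of $\sC_m$.

Take a smooth field $\xi$ with $\xi=\big(1-\frac{d^2}{2\eta^2}\big)\nabla d$ on $\{|d|\le r_0\}$. Then
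\begin{equation}\label{tilt}
1-\xi\cdot\nu\ge\frac14|\nu-\nabla d|^2+\frac{d^2}{2\eta^2}\qquad\text{on }\{|d|\le\eta\}.
\end{equation}
We define
\[
\cR_t(S):=\int(1-\xi\cdot\nu)\dd V,\qquad\cN_t(S):=\min_{w\in H_\Gamma}\frac12\int_{\Om\setminus E}|\sigma(w)-\C e(u^*)|_*^2\dd x .
\]
Since $u^*=g$ on $\partial\Om$, we may replace $g$ by $u^*$ in $\ell$. Completing the square and using Lemma \ref{l:el}(b), we find that $w_\Gamma$ attains this minimum and that $\cE(\Gamma)=\int_{\Om\setminus E}W^*-\cN_t(S)$. Together with \eqref{green}, this gives
\begin{equation}\label{G}
\cG_t(S):=\cF(S)-\int_E\psi\dd x-c(t)=\cR_t(S)-\cN_t(S),
\end{equation}
where $\psi:=\dive\xi-W^*$ and $c(t):=\int_\Om W^*\dd x$. Note that $\psi=\kappa-W$ on $\Gamma^*$.

Let $S\in\sU_t$. Apply \eqref{green} to $E$ and to $E^*$, with a field equal to $\frac12d^2\nabla d$ in the tubes. For small $\eta$ this yields
\begin{equation}\label{bulk}
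\int_{E\triangle E^*}|d|\dd x\le\int d^2\dd V\le2\eta^2\cR_t(S),\qquad\text{hence}\quad\|F\|^2_{L^2(\Om\setminus E)}\le C\eta^3\cR_t(S).
\end{equation}

To bound $\cN_t$, we must adapt Airy functions to a rough boundary with an error that is quadratic in the perturbation.

\begin{lemma}\label{l:adapt}
Let $\eta$ be small and $S\in\sU_t$. There is a linear map $z\mapsto\hat z$, defined on the functions $z\in C^\infty(\overline\Om)$ with $z=0$ and $\nabla z=0$ on $\Gamma^*$, such that $\hat z\in C^{1,1}(\overline\Om)$, both $\hat z$ and $\nabla\hat z$ vanish on $\Gamma$, and
\[
\|\hat z-z\|_{H^2(\Om\setminus E)}^2\le C\eta\,\|z\|^2_{C^4}\,\cR_t(S).
\]
The constant $C$ does not depend on $\eta$ or $S$.
\end{lemma}

\begin{proof}
By \eqref{green}, $\cR_t(S)=|V|-\int_E\dive\xi$. So $\cR_t$ does not increase if we replace $S$ by an underlying system, and we may assume that $S$ is a system. We work in one tube at a time, in coordinates $(y,d)$, where $y$ is the arc length of the projection onto $\Gamma_j^*$.

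Parametrize $\gamma_j$ periodically by arc length $r\in\R$, and let $(y(r),d(r))$ be its lifted coordinates. Over one period, $y$ increases by the length of $\Gamma_j^*$. Put
\[
\mathcal T:=\int_{\gamma_j}|\nu-\nabla d|^2\dd r,\qquad\mathcal D:=\int_{\gamma_j}d^2\dd r .
\]
By \eqref{tilt}, $\mathcal T+\eta^{-2}\mathcal D\le4\cR_t(S)$.

\smallskip\noindent\textbf{Step 1: a Lipschitz envelope.}
Call $r$ \emph{bad} if $|\nu-\nabla d|>\frac14$, and \emph{good} otherwise. The bad set has measure at most $16\mathcal T$ per period. For small $\eta$ we have $|y'|\le2$ and $|d'|\le\min\{1,|\nu-\nabla d|\}$, and $y'\ge\frac12$ at good points.

Let $A$ be the set of those $r_1$ such that bad points occupy at most $\frac1{20}$ of every interval with endpoint $r_1$. Almost every point of $A$ is good. By the weak $L^1$ maximal inequality, $\R\setminus A$ has measure at most $C\mathcal T$ per period. For $r_1\in A$ and every $r$,
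\begin{equation}\label{cone}
|y(r)-y(r_1)|\ge\tfrac38|r-r_1|,\qquad|d(r)-d(r_1)|\le\tfrac3{10}|r-r_1| .
\end{equation}
Define
\[
\rho(y):=\sup_r\big(d(r)-|y-y(r)|\big).
\]
This function is periodic and $1$-Lipschitz, $|\rho|\le\eta$, and $\Gamma_j\subset\{d\le\rho(y)\}$. By \eqref{cone}, $\rho(y(r_1))=d(r_1)$ for $r_1\in A$, and the normal segment through $y(r_1)$ meets $\Gamma_j$ only at $\gamma_j(r_1)$.

Since $y(\cdot)$ is onto, the complement of $y(A)$ has measure at most $C\mathcal T$ per period. We use $\rho'y'=d'$ a.e.\ on $A$, and the bounds $|\rho'|\le1$, $|\rho|\le\eta$ off $y(A)$. This gives
\begin{equation}\label{rho}
\|\rho'\|_{L^2}^2\le C\mathcal T,\qquad\|\rho\|^2_{L^2}\le C(\mathcal D+\eta^2\mathcal T),\qquad\big|\{-r_0<d\le\rho(y)\}\setminus E\big|\le C\eta\mathcal T .
\end{equation}
For the last bound, note that $\chi_E=1$ where $-r_0<d\le-\eta$, and also below the graph of $\rho$ when $y\in y(A)$.

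\smallskip\noindent\textbf{Step 2: a regularized distance.}
We use the classical smoothing of a Lipschitz graph. Let $\omega$ be a mollifier supported in $[-1,1]$. Let $\zeta$ be a cut-off with $\zeta=1$ on $[0,r_0/4]$ and $\zeta=0$ on $[r_0/2,\infty)$. For $h>0$ set
\[
P(y,h):=\zeta(h)\int\rho\big(y-\tfrac h4s\big)\,\omega(s)\dd s .
\]
Then $|\partial_hP|\le\frac14+C\eta\le\frac12$. The function $\Pi:=|P|+|\nabla P|+h|D^2P|$ is bounded by $C$, and Young's inequality gives
\[
\|\Pi(\cdot,h)\|_{L^2}\le C\min\big\{\|\rho\|_{H^1},\,h^{-1}\|\rho\|_{L^2}\big\}.
\]
Splitting the integral at $h=\eta$ and using \eqref{rho}, we obtain
\begin{equation}\label{Pi}
\int_0^{r_0}\!\!\int\Pi^2\dd y\dd h\le C\big(\eta\|\rho\|_{H^1}^2+\eta^{-1}\|\rho\|_{L^2}^2\big)\le C\eta\,\cR_t(S).
\end{equation}
For $d>\rho(y)$, let $h=h(y,d)>0$ solve $d=h+P(y,h)$. The change of variables $(y,h)\mapsto(y,d)$ is bi-Lipschitz, and $h=d$ for $d\ge r_0/2$. Implicit differentiation in the coordinates $(y,d)$ shows that
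\[
|h-d|+|\nabla(h-d)|+h|D^2h|\le C\,\Pi(y,h).
\]

\smallskip\noindent\textbf{Step 3: definition of $\hat z$.}
In the tube write $z=d^2G$, where $\|G\|_{C^2}\le C\|z\|_{C^4}$. Let $\vartheta(d)$ be a cut-off equal to $1$ for $d\le-r_0/2$ and to $0$ for $d\ge-r_0/4$. We put $\hat z:=z$ outside the tubes and
\[
\hat z:=h^2G\quad\text{if }d>\rho(y),\qquad\hat z:=\vartheta(d)z\quad\text{if }d\le\rho(y).
\]
This function is $C^{1,1}$ and vanishes with its gradient on $\{-r_0/4\le d\le\rho(y)\}\supset\Gamma_j$. Above the graph of $\rho$, the derivatives of $\hat z-z$ up to order two are bounded by $C\|z\|_{C^4}\Pi$, and \eqref{Pi} applies. The rest of the tube outside $E$ is handled by the last bound in \eqref{rho}.
\end{proof}

\begin{proposition}\label{prop:coer}
If $\eta$ is small enough, then $\frac12\cR_t\le\cG_t\le\cR_t$ on $\sU_t$. Moreover, $S^*(t)$ is the only state in $\sU_t$ with $\cR_t=0$.
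\end{proposition}

\begin{proof}
By Lemma \ref{l:airy}(a), $b^*+\widehat{z^*}\in H_\Gamma$. We use it as a competitor for $\cN_t$. Lemma \ref{l:adapt} and \eqref{bulk} give $\cN_t\le C\eta\cR_t$ with $C$ independent of $\eta$, and the first claim follows from \eqref{G}.

If $\cR_t(S)=0$, then by \eqref{tilt} $V$ is concentrated on
\[
Z:=\{(x,J\nabla d(x)):x\in\Gamma^*\},
\]
and $E=E^*$ by \eqref{bulk}. Hence \eqref{green} identifies $V$ with the measure of $S^*$. An underlying system also has $\cR_t=0$, so $\Gamma_j=\Gamma_j^*$.
\end{proof}

We now fix $\eta$, and allow the constants to depend on it.

\subsection*{Transport along the classical flow}
Let $\phi^*$ be a smooth extension of $\partial_\tau(\kappa-W)$ from $\Gamma^*$, compactly supported in $\Om$, and put $B:=X_{\phi^*}$. By \eqref{law}, $B\cdot\nu$ is the normal velocity of $\Gamma^*$. So the flow $\Psi_s$ of $B$ from time $t$ to time $s$ is a deformation that maps $E^*(t)$ onto $E^*(s)$.

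\begin{proposition}\label{p:transport}
For $t\in(0,T^*)$ and $S\in\sU_t$,
\[
\cF'(S)[B]-\int\psi\,B\cdot\nu\dd V-\int_E\partial_t\psi\dd x-c'(t)\le C\,\cR_t(S).
\]
\end{proposition}

\begin{proof}
By \eqref{taylor} and \eqref{green}, the left-hand side is the derivative of $\cG_s(\Psi_sS)$ at $s=t$. We estimate the two terms in \eqref{G} separately, writing $\cR:=\cR_t(S)$.

\smallskip\noindent\textbf{Step 1: the surface term.}
We have $\cR_s(\Psi_sS)=\int f(s,x,\tau)\dd V$, where
\[
f(s,x,\tau):=|D\Psi_s\tau|+\xi(s,\Psi_s(x))\cdot JD\Psi_s\tau .
\]
For every $s$, this smooth function is nonnegative near $Z$ and vanishes on $Z$. Hence $f(s,\cdot)$ vanishes to second order on $Z$, and so does $\partial_sf$. By \eqref{tilt}, $|\partial_sf|\le C(1-\xi\cdot\nu)$ on the support of $V$. Thus the derivative of $\cR_s(\Psi_sS)$ is at most $C\cR$ in absolute value. By \eqref{G}, $\cN_s(\Psi_sS)$ is differentiable at $s=t$ as well.

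\smallskip\noindent\textbf{Step 2: the elastic term.}
We claim that, for $s$ close to $t$,
\begin{equation}\label{Ns}
\cN_s(\Psi_sS)^{1/2}\le\cN_t(S)^{1/2}+C|s-t|\,\cR^{1/2}.
\end{equation}
Since $\cN_t(S)\le\cR$ and both signs of $s-t$ are allowed, this bounds the derivative by $C\cR$ in absolute value and concludes the proof.

The function $z_s:=z^*(s)\circ\Psi_s$ vanishes with its gradient on $\Gamma^*(t)$. Put $R_s:=\hat z_s-z_s$. By Lemma \ref{l:adapt} and linearity,
\begin{equation}\label{Rs}
\|R_s\|_{H^2(\Om\setminus E)}\le C\cR^{1/2},\qquad\|R_s-R_t\|_{H^2(\Om\setminus E)}\le C|s-t|\,\cR^{1/2}.
\end{equation}
Let $k\in H_\Gamma$ be the normalization of $(w_\Gamma-b^*(t)-\hat z_t)^\flat$. On $\Om\setminus E$ we have
\begin{equation}\label{split}
\sigma(w_\Gamma)-\C e(u^*(t))=F(t)+\sigma(R_t)+\sigma(k),
\end{equation}
while $\sigma(k)=0$ on $E$. So $\|D^2k\|_{L^2(\Om)}\le C\cR^{1/2}$, by \eqref{bulk}, \eqref{Rs} and $\cN_t(S)\le\cR$.

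With the notation of \eqref{pull}, consider the competitor
\[
w_s:=b^*(s)+\hat z_s\circ\Psi_s^{-1}+k^{\Psi_s}\in H_{\Psi_s(\Gamma)} .
\]
It satisfies
\[
\sigma(w_s)-\C e(u^*(s))=F(s)+\sigma(R_s\circ\Psi_s^{-1})+\sigma(k^{\Psi_s}).
\]
Compose the three terms on the right with $\Psi_s$. Each of them then differs from its counterpart in \eqref{split} by at most $C|s-t|\cR^{1/2}$ in $L^2(\Om\setminus E)$.
\begin{itemize}
\item[-] The field $F(s)\circ\Psi_s$ is smooth and vanishes outside $E^*(t)$ for all $s$. So its $s$-derivative is bounded by $C|d|\chi_{E^*(t)}$, and \eqref{bulk} applies.
\item[-] For the second term use \eqref{Rs} and the chain rule.
\item[-] For the third term use \eqref{pull}.
\end{itemize}
Since $\Psi_s$ preserves area, \eqref{Ns} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ws}]
Consider the first stage, defined on $[0,b]$, and put $b^\sharp:=\min\{b,T^*\}$.

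\smallskip\noindent\textbf{Claim 1:} \emph{if $t\le b^\sharp$, $S^*(t)\in\sA_t$ and $\cF\le\cF(S^*(t))$ on $\sA_t$, then $\sA_t=\{S^*(t)\}$.}

All states in $\sA_t$ have void $E^*(t)$, so $\cG_t\le\cG_t(S^*(t))=0$ on $\sA_t$. By Proposition \ref{prop:coer}, $\sA_t\cap\sU_t=\{S^*(t)\}$. Thus $S^*(t)$ is an isolated point of the connected set $\sA_t$, which proves the claim.

\smallskip\noindent\textbf{Claim 2:} \emph{if $s<b^\sharp$ and $\sA_s=\{S^*(s)\}$, then $\sA_t=\{S^*(t)\}$ for all $t>s$ close to $s$.}

Since $\sA$ is compact, $\sA_t\subset\sU_t$ for $t$ close to $s$. For such $t>s$ and $S\in\sA_t$, conditions (E) and (M), the latter with $\zeta=\psi$, give
\[
\cG_t(S)\le\int_s^t\Big(\big\langle-q^2+q\,\partial_\tau\psi\big\rangle_r-\int_{E(r)}\partial_t\psi\dd x-c'(r)\Big)\dd r .
\]
With $p:=q-\partial_\tau\psi$ we have
\[
-q^2+q\,\partial_\tau\psi=-p^2-p\,(\partial_\tau\psi-\phi^*)-p\,\phi^* .
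\]
The smooth function $\partial_\tau\psi-\phi^*$ of $(x,\tau)$ vanishes on $Z$. By \eqref{tilt}, its square is at most $C(1-\xi\cdot\nu)$ on the support of $V$. Next, \eqref{green} gives $\int\partial_\tau(\phi^*\psi)\dd V=0$. Hence, by (F),
\[
-\int p\,\phi^*\dd V=\cF'(S)[B]+\int\phi^*\partial_\tau\psi\dd V=\cF'(S)[B]-\int\psi\,B\cdot\nu\dd V
\]
for a.a.\ $r$ and $\pi_r$-a.a.\ $S$. Propositions \ref{prop:coer} and \ref{p:transport} and Young's inequality now yield
\[
\max_{\sA_t}\cR_t+\int_s^t\langle p^2\rangle_r\dd r\le C\int_s^t\max_{\sA_r}\cR_r\dd r .
\]
By Gronwall's lemma the left-hand side vanishes. This proves Claim 2, and also that $q=\partial_\tau(\kappa-W)$.

\smallskip
Claim 1 applies at $t=0$. It also applies at any $t\le b^\sharp$ such that $\sA_r=\{S^*(r)\}$ for all $r<t$, because $\sA$ is closed and (E) holds. Together with Claim 2, this gives $\sA_t=\{S^*(t)\}$ on $[0,b^\sharp]$.

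\smallskip\noindent\textbf{Claim 3:} \emph{there is $\mu^*<+\infty$ such that all $S^*(t)$ are stable for $\mu\ge\mu^*$.}

Otherwise, $S^*(t_n)$ is unstable for parameters $\mu_n\to+\infty$ and times $t_n\to t$. As in Lemma \ref{l:closed}, we obtain a system $\gamma'$ with void $E^*(t)$ such that
\[
\int\dist(x,\Gamma^*(t))\dd V_{\gamma'}=0,\qquad\cF(\gamma')+\lambda\le\cF(S^*(t)).
\]
The nonconstant curves of $\gamma'$ lie in $\Gamma^*(t)$, so $\cE(\Gamma')\ge\cE(\Gamma^*(t))$ by Lemma \ref{l:el}(a). By \eqref{green}, $|V_{\gamma'}|\ge\mathcal H^1(\Gamma^*(t))$. This contradicts $\lambda>0$.

\smallskip
If a transition occurred at a time $b\le T^*$, it would start from $S^*(b)$. This state is regular and stable, so neither (T1) nor (T2) is possible.
\end{proof}

\section{Behavior near the crack tips}\label{s:7}

At the tip of a crack, equation \eqref{law} has no classical meaning, but (F) still has one. It becomes Griffith's criterion, with toughness $2$ because the crack has two faces.

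\begin{proposition}
Let $S$ be a regular state that satisfies the identity in {\rm(F)} for some $q\in L^2(V)$. Let $\beta$ be a smooth simple curve, parametrized by arc length, with $\beta(0)\in\Om$. Suppose that, near $\beta(0)$, the set $\Gamma$ coincides with $\{\beta(r):r\le0\}$ and $V$ is the measure of this arc run once in each direction. Let $\Gamma^r$ be obtained from $\Gamma$ by moving the tip to $\beta(r)$. Then
\[
-\frac{\mathrm d}{\mathrm dr}\cE(\Gamma^r)\Big|_{r=0}=2 .
\]
\end{proposition}

\begin{proof}
Let $d_\beta$ be the signed distance from the curve, with the sign for which $X_{d_\beta}=\dot\beta$ along it. Let $\theta$ be a smooth cut-off with small support, equal to $1$ near $\beta(0)$, and put $\phi:=\theta d_\beta$. Then $\phi=0$ on $\Gamma$, so (F) gives $\cF'(S)[X_\phi]=0$.

Along the curve, $X_\phi=\theta\dot\beta$. Hence, for small $|r|$, the flow of $X_\phi$ at time $r$ maps $\Gamma$ onto $\Gamma^r$ and changes $|V|$ by $2r$. The assertion follows from \eqref{taylor}.
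\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams, L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.
\bibitem{ATW} F. Almgren, J.~E. Taylor, L. Wang, Curvature-driven flows: a variational approach, SIAM J. Control Optim. 31 (1993).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AT} R.~J. Asaro, W.~A. Tiller, Interface morphology development during stress corrosion cracking I, Metall. Trans. 3 (1972).
\bibitem{BCL} J.-F. Babadjian, A. Chambolle, A. Lemenant, Energy release rate for non-smooth cracks in planar elasticity, J. \'Ec. polytech. Math. 2 (2015).
\bibitem{BC} E. Bonnetier, A. Chambolle, Computing the equilibrium configuration of epitaxially strained crystalline films, SIAM J. Appl. Math. 62 (2002).
\bibitem{CT} J.~W. Cahn, J.~E. Taylor, Surface motion by surface diffusion, Acta Metall. Mater. 42 (1994).
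\bibitem{CJP} G.~M. Capriani, V. Julin, G. Pisante, A quantitative second order minimality criterion for cavities in elastic bodies, SIAM J. Math. Anal. 45 (2013).
\bibitem{Cha} A. Chambolle, A density result in two-dimensional linearized elasticity, and applications, Arch. Ration. Mech. Anal. 167 (2003).
\bibitem{CGP} A. Chambolle, A. Giacomini, M. Ponsiglione, Crack initiation in brittle materials, Arch. Ration. Mech. Anal. 188 (2008).
\bibitem{CFJK} M. Cicalese, N. Fusco, V. Julin, A. Kubin, Consistency for the surface diffusion flat flow in three dimensions, arXiv:2502.13556.
\bibitem{DRST} G. Dal Maso, R. Rossi, G. Savar\'e, R. Toader, Visco-energetic solutions for a model of crack growth in brittle materials, arXiv preprint (2021).
\bibitem{DGM} P. Dupuis, U. Grenander, M.~I. Miller, Variational problems on flows of diffeomorphisms for image matching, Quart. Appl. Math. 56 (1998).
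\bibitem{EM} M. Efendiev, A. Mielke, On the rate-independent limit of systems with dry friction and small viscosity, J. Convex Anal. 13 (2006).
\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux, T.~M. Simon, The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions, arXiv:2003.05478.
\bibitem{FFLMi} I. Fonseca, N. Fusco, G. Leoni, V. Millot, Material voids in elastic solids with anisotropic surface energies, J. Math. Pures Appl. 96 (2011).
\bibitem{FFLM} I. Fonseca, N. Fusco, G. Leoni, M. Morini, Motion of elastic thin films by anisotropic surface diffusion with curvature regularization, Arch. Ration. Mech. Anal. 205 (2012).
\bibitem{FJM2} N. Fusco, V. Julin, M. Morini, The surface diffusion flow with elasticity in the plane, Comm. Math. Phys. 362 (2018).
\bibitem{FJM3} N. Fusco, V. Julin, M. Morini, The surface diffusion flow with elasticity in three dimensions, Arch. Ration. Mech. Anal. 237 (2020).
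\bibitem{GI} Y. Giga, K. Ito, On pinching of curves moved by surface diffusion, Commun. Appl. Anal. 2 (1998).
\bibitem{Gri} M.~A. Grinfeld, Instability of the separation boundary between a non-hydrostatically stressed elastic body and a melt, Soviet Phys. Dokl. 31 (1986).
\bibitem{JS} R.~L. Jerrard, D. Smets, On the motion of a curve by its binormal curvature, J. Eur. Math. Soc. 17 (2015).
\bibitem{KL} M. Kroemer, T. Laux, A uniqueness and stability principle for surface diffusion, arXiv:2212.12487.
\bibitem{MS} L. Minotti, G. Savar\'e, Viscous corrections of the time incremental minimization scheme and visco-energetic solutions to rate-independent evolution problems, Arch. Ration. Mech. Anal. 227 (2018).
\bibitem{Mul} W.~W. Mullins, Theory of thermal grooving, J. Appl. Phys. 28 (1957).
\bibitem{SM} B.~J. Spencer, D.~I. Meiron, Nonlinear evolution of the stress-driven morphological instability in a two-dimensional semi-infinite solid, Acta Metall. Mater. 42 (1994).
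\bibitem{Sve} V. \v Sver\'ak, On optimal shape design, J. Math. Pures Appl. 72 (1993).
\bibitem{YS} W.~H. Yang, D.~J. Srolovitz, Cracklike surface instabilities in stressed solids, Phys. Rev. Lett. 71 (1993).
\end{thebibliography}

\end{document}
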